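# A Local Search Approximation Scheme for Failure-Resistant Quantum Repeater Deployment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum repeaters are expensive, so a wide-area quantum network should use as few as possible while keeping all hosts connected under failures. Islam and Arslan proposed fast heuristics for this task and found them near-optimal on test networks. The heuristics have no guarantee, and the best published guarantees for failure-resistant deployment are logarithmic in the network size. We prove that local search is a polynomial-time approximation scheme. For every fixed $K$ and $\varepsilon>0$, it provides $K$ repeater-disjoint routes between all hosts using at most $1+\varepsilon$ times the minimum number of repeaters. This holds on every planar fiber network, and on every network that excludes a fixed minor, for arbitrary link lengths and transmission range. The main step shows that two robust deployments can be spliced along a separator and repaired at a cost linear in the size of the separator. We also show that the Single Center Approach of Islam and Arslan can miss the optimum by a factor $\Omega(\log n)$ on planar networks.

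## I. Introduction

Quantum key distribution and distributed quantum computing need entanglement between distant hosts, but optical fiber can deliver it only over a limited range $L_{\max}$. Repeaters extend this range by joining short entangled links into long ones [1]. They are costly and can fail. A planner therefore wants the smallest set of repeater locations that gives every pair of hosts $K$ independent routes.

Rabbie et al. [2] solve this problem with an Integer Linear Program (ILP). Islam and Arslan [3] report that the ILP can take days on a network with 54 nodes, and they introduce two polynomial-time heuristics. The better one, the Single Center Approach (SCA), stayed within one repeater of the ILP wherever the two were compared, including tests with $K\le3$. Those experiments leave open whether near-optimal deployments can always be found in polynomial time.

In this paper, we show that they can whenever the fiber graph excludes a fixed minor. This includes planar networks, networks with a bounded number of fiber crossings, and networks of bounded treewidth. Our *Local Search Approach (LSA)* repeatedly replaces a few repeaters by fewer ones. For every fixed $K$ and $\varepsilon$, it finds a $(1+\varepsilon)$-approximation in polynomial time without relaxing the range or the number of routes. To our knowledge, this is the first approximation scheme for the problem, and no constant ratio was previously known on these networks for $K\ge2$. The contribution is a worst-case guarantee. The polynomial has a large degree, and we report no experiments.

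## II. Background

A fiber network is a connected graph $G$ with positive link lengths and shortest-path distance $d$. A set $U$ of $n$ nodes are *hubs*. Every hub has a host attached at distance zero and can hold one repeater. Any other node is a passive junction. In [3], all nodes are hubs.

An elementary link can join two hubs at distance at most $L_{\max}$. These pairs are the edges of the *reach graph* $R$ on $U$. We write $N[v]$ for the set of hubs within distance $L_{\max}$ of $v$, including $v$. The reach graph can contain arbitrarily large cliques even when $G$ is planar.

We call $S\subseteq U$ **$K$-robust** if, for every $F\subseteq U$ with $|F|<K$, the set $S\setminus F$ is a nonempty connected dominating set of $R$. Let OPT be the minimum size of a $K$-robust set. Two facts follow from the definition:

- Every superset of a $K$-robust set is $K$-robust.
- A $K$-robust set contains at least $K$ members of each $N[v]$.

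This definition is the robustness requirement of [2], [3], apart from the trivial case in which all hubs are within range of each other. If $S$ is $K$-robust, Menger's theorem gives $K$ repeater-disjoint routes between any two hosts.

Conversely, suppose such routes exist and $|F|<K$. Any two hosts more than $L_{\max}$ apart retain a route through $S\setminus F$, so this set is nonempty. Each hub is either the start of such a route or within range of all hubs, so $S\setminus F$ is dominating. Two nonadjacent members of $S\setminus F$ are connected through the surviving route between their hosts.

A $K$-robust deployment thus tolerates $K-1$ failures of repeaters or elementary links. As in [3], we do not model repeater capacities, hop limits, or fibers shared by several elementary links.

## III. Related Work

Besides [2] and [3], Pouryousef et al. [4] study repeater placement with rate and fidelity objectives. For $K=1$, our problem is the regenerator location problem of optical networks [5]. It has a logarithmic approximation through connected dominating sets [6].

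For general $K$, it is a $K$-connected $K$-dominating set problem in $R$. Zhang et al. [7] obtain ratio $O(K\log\Delta)$, where $\Delta$ is the maximum degree, and ratio $(1+o(1))\ln\Delta$ is known for $K\le3$ (see [7]). Nutov [8] obtains $O(K\log n)$ with node costs. Unit disk graphs admit constant ratios for fixed $K$ [8], [9] and an approximation scheme for $K=1$ [10].

The closest results use the local search method of Mustafa and Ray [11] and Chan and Har-Peled [12]. Har-Peled and Quanrud [13] obtain a scheme for connected dominating sets in graphs of polynomial expansion. Their result covers neither failures nor an unbounded range. Filtser and Le [14] obtain a scheme for domination with arbitrary range in minor-free graphs, without connectivity. Connecting its output gives ratio $3+\varepsilon$ for $K=1$. Browne and Chang [15] study domination with node costs. Both [14] and [15] use contracted Voronoi cells.

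We follow this method and replace the nearest repeater by the $K$ nearest. We also use Frederickson's graph divisions [16], Clarkson–Shor sampling [17], and a sampling argument from fault-tolerant spanners [18], [19]. The main new ingredients are Lemmas 4 and 5, which restore $K$-connectivity after an exchange.

## IV. The Local Search Model

### A. Local Search Approach (LSA)

> **Algorithm 1: LSA with exchange size $r$**
>
> 1. If $U$ is not $K$-robust, report that no deployment exists.
> 2. Set $S\gets U$, or start from any other $K$-robust set.
> 3. While there are $S^-\subseteq S$ and $S^+\subseteq U\setminus S$ with $|S^+|<|S^-|\le r$ such that $(S\setminus S^-)\cup S^+$ is $K$-robust, replace $S$ by this set.
> 4. Return $S$.

The algorithm needs only the reach graph. The hubs added in Line 3 may lie anywhere in the network. Below, $K_h$ is the complete graph on $h\ge5$ vertices, and $O_h(\cdot)$ hides constants that depend only on $h$.

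**Theorem 1.** *For every $h$, $K\ge1$ and $0<\varepsilon\le1$, there is $r=O_h(K^{11}/\varepsilon^2)$ with the following property. On every feasible instance whose fiber graph has no $K_h$ minor, LSA returns a $K$-robust set of size at most $(1+\varepsilon)\mathrm{OPT}$. Given $R$, it runs in time $n^{O(r)}$.*

Let $A$ be the output of LSA, let $O$ be an optimal deployment, and put $X=A\cup O$. We first divide $X$ into small pieces with short boundaries. We then show that $A$ can be replaced by $O$ inside any one piece, at an extra cost proportional to its boundary. Since LSA found no improvement, $A$ cannot be much larger than $O$.

### B. Dividing the Deployments

For the analysis, subdivide links so that every pair of hubs has a shortest path whose midpoint is a node. This changes no distance and creates no $K_h$ minor.

Fix an ordering of the hubs. A hub $t$ *precedes* a hub $s$ at a node $x$ if $d(t,x)<d(s,x)$, or if the distances are equal and $t$ is earlier in the ordering. Every hub comes first at its own location. We use the following property repeatedly:

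$$\text{If $y$ is on a shortest $x$–$s$ path and $t$ precedes $s$ at $y$, then $t$ precedes $s$ at $x$.}\tag{1}$$

Indeed, $d(t,x)\le d(t,y)+d(y,x)\le d(s,y)+d(y,x)=d(s,x)$. If equality holds throughout, the tie is broken the same way at both nodes.

For $Y\subseteq U$, let $\mathrm{top}_Y(x)$ be the first $K$ members of $Y$ at $x$, or all of $Y$ if $|Y|<K$. Define a graph $\Gamma(Y)$ on $Y$ as follows. Distinct hubs $s,t$ are adjacent if $s\in\mathrm{top}_Y(x)$ and $t\in\mathrm{top}_Y(y)$ for some nodes $x,y$ that are equal or adjacent in $G$.

**Lemma 1.** *Let $(P,T,Q)$ partition $X$, with no edge of $\Gamma(X)$ between $P$ and $Q$. Then:*

- **(S1)** *If $N[v]$ meets both $P$ and $Q$, it contains at least $K$ members of $T$.*
- **(S2)** *If $p\in P$ and $q\in Q$ are adjacent in $R$, they have at least $K$ common $R$-neighbors in $T$.*

*Proof.* Consider a closed ball around a node $x$ that contains fewer than $K$ members of $T$. We claim that it cannot meet both $P$ and $Q$.

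Let $s\in P\cup Q$ lie in the ball, and let $\sigma(y)$ denote the first member of $P\cup Q$ at a node $y$. Every hub preceding $s$ at $x$ lies in the ball. By (1), at each node $y$ of a shortest $x$–$s$ path, fewer than $K$ members of $T$ precede $s$. Every member of $X$ that precedes $\sigma(y)$ at $y$ belongs to $T$ and also precedes $s$. Hence $\sigma(y)\in\mathrm{top}_X(y)$.

Consecutive values of $\sigma$ along the path are therefore equal or adjacent in $\Gamma(X)$. Since $\sigma(s)=s$, the hubs $s$ and $\sigma(x)$ are both in $P$ or both in $Q$. This holds for every such $s$, which proves the claim.

For (S1), use the ball of radius $L_{\max}$ around $v$. For (S2), use the ball of radius $L_{\max}/2$ around the midpoint of a shortest $p$–$q$ path. ∎

An *$f$-separation* of a graph on $Y$ is a partition $(Y_1,Z,Y_2)$ with no edge between $Y_1$ and $Y_2$, with $|Y_1|,|Y_2|\le\frac23|Y|$, and with $|Z|\le f$. We use two known results.

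- A $K_h$-minor-free graph on $N$ vertices has $O_h(N)$ edges [20].
- If a graph with $M$ edges is the intersection graph of connected subgraphs of a $K_h$-minor-free graph, it has an $O_h(1+\sqrt M)$-separation. Lee [21] stated this theorem, but his argument contained an error. Davies et al. [22] gave a complete proof.

**Lemma 2.** *There is $\gamma=O_h(\sqrt K)$, with $\gamma\ge1$, such that for every nonempty $Y\subseteq X$, the subgraph of $\Gamma(X)$ induced by $Y$ has a $\gamma\sqrt{|Y|}$-separation.*

*Proof.* This subgraph is contained in $\Gamma(Y)$, so it suffices to separate $\Gamma(Y)$.

By (1), the set $\{x:s\in\mathrm{top}_Y(x)\}$ is connected for every $s\in Y$. Subdivide each link once more, and extend each of these sets by the new nodes adjacent to it. The intersection graph of the extended sets is $\Gamma(Y)$. It remains to show that $\Gamma(Y)$ has $O_h(K|Y|)$ edges.

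Form $Y'\subseteq Y$ by keeping each hub independently with probability $p=1/(2K)$. The *cell* of $s\in Y'$ consists of the nodes at which $s$ comes first among $Y'$. Cells are connected by (1). Contracting them gives a minor of $G$, so there are $O_h(|Y'|)$ pairs of adjacent cells.

Take an edge $st$ of $\Gamma(Y)$, witnessed by nodes $x,y$. At most $2K-2$ other members of $Y$ precede $s$ at $x$ or precede $t$ at $y$. With probability at least $p^2(1-p)^{2K-2}\ge p^2/e$, both $s$ and $t$ are kept and all these other hubs are discarded. In that event the cells of $s$ and $t$ are adjacent, as the following cases show.

- Suppose $t$ precedes $s$ at $x$. By (1), a shortest $x$–$s$ path stays within these two cells. It starts in the cell of $t$ and ends in the cell of $s$.
- The case in which $s$ precedes $t$ at $y$ is symmetric.
- Otherwise $x$ is in the cell of $s$ and $y$ is in the cell of $t$, and $x,y$ are adjacent.

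Taking expectations gives $|E(\Gamma(Y))|\,p^2/e=O_h(p|Y|)$, as required. ∎

**Lemma 3.** *Let $|X|>r\ge144\gamma^2$. There are pieces $X_i\subseteq X$ of size at most $r$ that cover $X$ and have the following properties. Let $T_i$ consist of the members of $X_i$ that also lie in another piece, and put $P_i=X_i\setminus T_i$ and $Q_i=X\setminus X_i$. Then $\Gamma(X)$ has no edge between $P_i$ and $Q_i$, and*

$$\sum_i|T_i|\le\frac{32\gamma}{\sqrt r}\,|X|.$$

*Proof.* Start with the single piece $X$. While some piece $Y$ has size greater than $r$, apply Lemma 2 and replace $Y$ by $Y_1\cup Z$ and $Y_2\cup Z$. Every edge stays inside some piece. A member of $P_i$ lies only in $X_i$, so all its neighbors are in $X_i$.

Each new piece has size at most $\frac23|Y|+\gamma\sqrt{|Y|}\le\frac34|Y|$. The two new sizes sum to at most $|Y|(1+\gamma/\sqrt{|Y|})$. Along any branch of the recursion, the product of these growth factors is at most

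$$\exp\Big(\frac{\gamma}{\sqrt r}\sum_{j\ge0}(3/4)^{j/2}\Big)\le e^{8\gamma/\sqrt r}\le1+\frac{16\gamma}{\sqrt r}.$$

Hence $\sum_i|X_i|-|X|\le16\gamma|X|/\sqrt r$. A hub in $j\ge2$ pieces contributes $j-1$ to this difference and $j\le2(j-1)$ to $\sum_i|T_i|$. ∎

### C. Failure Resistance

Replacing $A$ by $O$ inside a piece can create small cuts anywhere in the network, because the two deployments may route their backup paths differently. Restoring on one side of the boundary all the connections lost in the exchange could be too expensive.

We instead repair each side only against *light* failure sets. Given a boundary $T$, a set $F$ is **light** if

$$|F\cap T|+2|F\setminus T|<K.$$

This partial repair is cheap, and every set of fewer than $K$ failures turns out to be light on at least one side.

**Lemma 4.** *Let $H$ be a graph and let $T\subseteq D\subseteq V(H)$. Suppose that:*

- **(a)** *Every vertex outside $D$ has at least $K$ neighbors in $D$.*
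- **(b)** *Every nonempty set $I\subseteq D\setminus T$ has at least $K$ neighbors in $D\setminus I$.*

*Then there is $W\subseteq V(H)\setminus D$, with $|W|\le11K^5|T|$, such that the following holds for every light $F\subseteq V(H)$. Any two vertices of $D\setminus F$ that are connected in $H-F$ are connected in $H[D\cup W]-F$.*

*Proof.* **Step 1: few classes.** We partition $D$ into at most $2K|T|$ classes such that

$$\text{for every light $F$, the vertices of a class outside $F$ are all connected in $H[D]-F$.}\tag{2}$$

If $D=T$, take singletons. Otherwise, call $(B,T_B)$ a *block* if three conditions hold:

- $T\cap B\subseteq T_B\subseteq B\subseteq D$.
- The *interior* $B\setminus T_B$ is nonempty.
- All neighbors of the interior in $H[D]$ lie in $B$.

By (b), every block has $|T_B|\ge K$.

Start with the block $(D,T)$. A block can be *split* if $B$ has a partition $(B_1,Z,B_2)$ such that both $B_1$ and $B_2$ meet the interior, no edge joins them, and

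$$|Z\cap T_B|+2|Z\setminus T_B|\le K-1.$$

In this case, replace it by the two blocks $(B_j\cup Z,\,(T_B\cap B_j)\cup Z)$ for $j=1,2$. Their boundary sizes sum to

$$|T_B\setminus Z|+2|Z|=|T_B|+|Z\cap T_B|+2|Z\setminus T_B|\le|T_B|+K-1.$$

So the sum of $|T_B|-(K-1)$ over all blocks never increases. Each block contributes at least $1$ to this sum. Splitting therefore stops with $b\le|T|$ blocks, and

$$\sum_B|T_B|\le|T|+(K-1)b\le K|T|.$$

The final blocks cover $D$, and their interiors are disjoint. Make each interior a class, and make each remaining vertex of $D$ a singleton class. There are at most $|T|+K|T|\le2K|T|$ classes.

Suppose a light set $F$ separates two interior vertices of a final block $B$ in $H[D]$. Put $Z=F\cap B$. Let $B_1$ be the intersection of $B$ with the component of one of these vertices, and let $B_2$ be the rest of $B$. Since $T\cap B\subseteq T_B$, we have

$$|Z\cap T_B|+2|Z\setminus T_B|\le|F\cap T|+2|F\setminus T|<K.$$

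The block could then be split, a contradiction. This proves (2).

**Step 2: short repairs.** Start with $W=\emptyset$. While the conclusion fails, choose a light set $F$ and a path in $H-F$ whose ends are in $D$ and lie in different components of $H[D\cup W]-F$.

For each vertex $u$ of the path, choose $a(u)\in D\setminus F$ as follows. If $u\in D$, let $a(u)=u$. Otherwise let $a(u)$ be a neighbor of $u$, which exists by (a) because $|F|<K$. For some consecutive $u,v$ on the path, $a(u)$ and $a(v)$ lie in different components. Add $\{u,v\}\setminus D$ to $W$. At least one added vertex is new, so the process terminates.

For step $j$, record the failure set $F_j$ and the walk $\pi_j$ through $a(u),u,v,a(v)$. This walk has at most four vertices and avoids $F_j$. Its ends lie in $D$ and were disconnected in $H[D\cup W]-F_j$ just before step $j$.

**Step 3: counting repairs.** Mark each vertex of $H$ independently with probability $1/K$. Call step $j$ *good* if all vertices of $\pi_j$ are marked and no vertex of $F_j$ is marked. This has probability at least

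$$K^{-4}(1-1/K)^{K-1}\ge\frac1{eK^4}.$$

For $K=1$, the probability is $1$.

For each good step, draw an edge between the classes containing the two ends of its walk. We claim that these edges form a forest. Otherwise take a cycle, possibly a loop or a pair of parallel edges, and let $j$ be its latest step.

All walks on the cycle are marked, so they avoid $F_j$. The walks other than $\pi_j$ were already contained in $D\cup W$ before step $j$. By (2), ends that lie in the same class are connected in $H[D]-F_j$. Following the rest of the cycle therefore connects the ends of $\pi_j$ before step $j$ while avoiding $F_j$, a contradiction.

Thus there are always at most $2K|T|$ good steps. Taking expectations, the total number of steps is at most $2eK^5|T|$. Each step adds at most two vertices, so $|W|\le4eK^5|T|\le11K^5|T|$. ∎

**Lemma 5.** *Let $A$ and $O$ be $K$-robust. Let $(P,T,Q)$ be a partition of $X=A\cup O$ that satisfies (S1) and (S2), with $P$ and $Q$ nonempty. Then*

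$$S_0=(O\cap P)\cup T\cup(A\cap Q)$$

*can be made $K$-robust by adding at most $22K^5|T|$ hubs.*

*Proof.* First, $|T|\ge K$. Otherwise $R[X\setminus T]$ is connected, because $X$ is $K$-robust. It then has an edge between $P$ and $Q$, and (S2) gives $|T|\ge K$ after all.

**Domination.** Every $N[v]$ contains at least $K$ members of $S_0$. If it meets both $P$ and $Q$, this is (S1). If it misses $Q$, then $N[v]\cap O\subseteq S_0$. If it misses $P$, then $N[v]\cap A\subseteq S_0$.

**Repairing the two sides.** Put

$$H_P=R[P\cup T],\quad D_P=(O\cap P)\cup T,\qquad H_Q=R[Q\cup T],\quad D_Q=(A\cap Q)\cup T.$$

We check the hypotheses of Lemma 4 for $(H_P,D_P,T)$. The other side is symmetric.

For (a), let $v\in P\setminus O$. If $N[v]$ meets $Q$, then $v$ has $K$ neighbors in $T$ by (S1). Otherwise all its neighbors in $O$, of which there are at least $K$, lie in $D_P$.

For (b), suppose a nonempty set $I\subseteq O\cap P$ has a neighbor set $F$ in $D_P\setminus I$ with $|F|<K$. By (S2), $I$ has no neighbor in $Q$. So all neighbors of $I$ in $O\setminus I$ lie in $F$. Since $R[O\setminus F]$ is connected, $I=O\setminus F$. Choose $t\in T\setminus F$. The set $I=O\setminus F$ dominates $t$, and $t\notin I$. Hence $t\in F$, a contradiction.

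Lemma 4 now gives sets $W_P$ and $W_Q$. We show that $S=S_0\cup W_P\cup W_Q$ is $K$-robust.

**Connectivity.** Fix $F\subseteq U$ with $|F|<K$. We have

$$\big(|F\cap T|+2|F\cap P|\big)+\big(|F\cap T|+2|F\cap Q|\big)\le2|F|<2K.$$

So the restriction of $F$ to one of $H_P,H_Q$ is light. By symmetry, which exchanges $(O,P)$ with $(A,Q)$, assume it is light in $H_Q$.

Take $t,t'\in T\setminus F$. The set $O\cup T$ is $K$-robust, so it contains a $t$–$t'$ path avoiding $F$. By (S2), each edge of this path between $P$ and $Q$ can be replaced by two edges through a hub of $T\setminus F$.

Cut the resulting walk at its visits to $T$. Each segment lies in $H_P-F$ or in $H_Q-F$. A segment in $H_P-F$ uses only hubs of $D_P\subseteq S$. By Lemma 4, a segment in $H_Q-F$ can be replaced by a path in $H_Q[D_Q\cup W_Q]-F$. Thus all of $T\setminus F$ lies in one component of $R[S\setminus F]$.

By (b), every component of $R[D_P\setminus F]$ and of $R[D_Q\setminus F]$ meets $T$. So all of $S_0\setminus F$ lies in that same component. Finally, $S_0\setminus F$ dominates $R$. Therefore $S\setminus F$ is connected and dominating. ∎

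### D. Approximation Ratio

Set

$$r=\big\lceil(2304K^5\gamma/\varepsilon)^2\big\rceil=O_h(K^{11}/\varepsilon^2).$$

If $|X|\le r$, then replacing $A$ by $O$ would be an allowed exchange unless $|A|=|O|$. So assume $|X|>r$, and take the pieces of Lemma 3. Each $Q_i$ is nonempty.

If $P_i\ne\emptyset$, Lemmas 1 and 5 give a $K$-robust set $S_i$ with $A\setminus S_i\subseteq P_i$ and

$$|S_i|\le|A|-|A\cap P_i|+|O\cap P_i|+23K^5|T_i|.$$

Since $|P_i|\le r$ and LSA has stopped, $|S_i|\ge|A|$. Therefore

$$|A\cap P_i|\le|O\cap P_i|+23K^5|T_i|.$$

This also holds when $P_i$ is empty. The sets $P_i$ are disjoint, and every other member of $X$ lies in some $T_i$. Summing over the pieces gives

$$|A|\le|O|+24K^5\sum_i|T_i|\le|O|+\frac{768K^5\gamma}{\sqrt r}|X|\le|O|+\frac\varepsilon3\big(|A|+|O|\big).$$

Hence $|A|\le\frac{1+\varepsilon/3}{1-\varepsilon/3}|O|\le(1+\varepsilon)\mathrm{OPT}$.

### E. Time Complexity Analysis

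The reach graph is obtained by an all-pairs shortest-path computation. Each exchange lowers the repeater count, so there are at most $n$ exchanges. Finding one requires testing $n^{O(r)}$ candidates. Each test takes $n^{O(K)}$ time by enumerating failure sets, and $K\le r$. The total is $n^{O(r)}$, which completes the proof of Theorem 1. Randomness is used only in the analysis, so LSA is deterministic.

## V. Evaluations

We compare LSA analytically with SCA, with complexity lower bounds, and with earlier approximation algorithms.

*Comparison with SCA.* As described in [3], SCA first selects a hub of maximum coverage. It then repeatedly selects the covered hub that covers the most uncovered hubs. The classical bad example for greedy set cover can be adapted to this rule.

**Proposition 1.** *For $K=1$, there are arbitrarily large planar networks on which $\mathrm{OPT}\le2$ and SCA uses at least $\log_3n-2$ repeaters.*

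*Proof.* Let all links have length $L_{\max}=1$, and let $q\ge2$. Take a path $c_1,\dots,c_q$ and two adjacent nodes $a,b$, and join $a$ to every $c_j$. For each $j$, add $3^j$ paths of two links from $c_j$ to $a$, and another $3^j$ from $c_j$ to $b$. All nodes are hubs. The graph is planar because a path joined to two adjacent vertices is planar. The set $\{a,b\}$ is $1$-robust.

The node $c_q$ covers $2\cdot3^q+3$ nodes, while $a$ covers $\frac32 3^q+q+\frac12$. Every other node also covers fewer than $c_q$, so SCA starts with $c_q$.

Suppose it has selected $c_q,\dots,c_{j+1}$, where $j\ge1$. Then $c_j$ is covered and would cover at least $2\cdot3^j$ new nodes. The node $a$ would cover $\frac32 3^j+j-\frac32<2\cdot3^j$ new nodes, and any other covered node at most one. So SCA selects $c_j$ next. It thus selects all $q$ path nodes, and $n\le3^{q+2}$. ∎

*Limits on improvement.* Some restriction on the topology is necessary in Theorem 1, and so is an exponent that depends on $\varepsilon$.

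**Proposition 2.** *The following hold already for $K=1$. Under the Exponential Time Hypothesis, planar networks admit no $(1+\varepsilon)$-approximation in time $f(\varepsilon)n^{O(1)}$. Unless $\mathrm P=\mathrm{NP}$, general networks admit no polynomial-time $c\ln n$-approximation, for some constant $c>0$.*

*Proof.* Both statements are known for the problem of choosing the fewest vertices of a connected graph so that every vertex is within a given distance $\rho$ of a chosen one. The first is from [23], [24], and the second follows from [25].

Given such an instance, choose $\Lambda$ larger than both $\rho$ and the diameter. Attach a leaf $v'$ to each vertex $v$ by a link of length $\Lambda$. Make all nodes hubs and set $L_{\max}=\Lambda+\rho$. This preserves planarity.

The original vertices form a clique in $R$, and no two of the new leaves are adjacent. An original vertex $u$ reaches $v'$ exactly when $d(u,v)\le\rho$. So every solution of the given instance is $1$-robust. Conversely, replacing each $v'$ by $v$ turns a $1$-robust set into a solution that is no larger. ∎

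*Comparison with earlier guarantees.* The proof also applies to the problem studied in [7]–[9]. A *$K$-connected $m$-dominating set* induces a $K$-connected graph and contains at least $m$ neighbors of every vertex outside it.

**Corollary 1.** *For fixed $m\ge K\ge1$, the minimum-size $K$-connected $m$-dominating set problem has a polynomial-time approximation scheme in reach graphs of $K_h$-minor-free networks. These include all $K_h$-minor-free graphs and all intersection graphs of disks with arbitrary radii.*

*Proof.* The feasible sets are exactly the $K$-robust, $m$-dominating sets with more than $K$ members. They are closed under taking supersets. Run LSA with this feasibility test, and apply Lemmas 1–3 with $m$ in place of $K$. Lemma 5 still applies because $m\ge K$.

Its set $S_0$ is also $m$-dominating. To see this, let $v\notin S_0$. If $N[v]$ meets both $P$ and $Q$, use (S1). If it misses $Q$, then $v\notin O$, and its $m$ neighbors in $O$ lie in $S_0$. The remaining case is symmetric. If the repaired set has only $K$ members, add one more hub. The calculation of Section IV-D then holds with $r=O_h(mK^{10}/\varepsilon^2)$.

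A connected graph is its own reach graph when all lengths and the range equal $1$. For disks with radii $\rho_i$, draw the segments between all pairs of centers, and make all centers and crossings passive junctions. This planar network preserves the distances between centers. As in [15], equalize the radii by attaching a hub to center $i$ with a link of length $\rho^*-\rho_i$, where $\rho^*>\max_i\rho_i$. With $L_{\max}=2\rho^*$, two hubs are adjacent exactly when their disks intersect. ∎

Table I summarizes the guarantees for the repeater count.

**Table I. Worst-case ratios on planar and minor-free fiber networks with arbitrary range.**

| Method | Routes | Ratio | Polynomial time |
|---|---|---|---|
| ILP [2] | any $K$ | $1$ | not guaranteed |
| SCA [3] | $K=1$ | $\Omega(\log n)$ (Proposition 1) | yes |
| Domination [14], then connection | $K=1$ | $3+\varepsilon$ | for fixed $\varepsilon$ |
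| Greedy methods (see [7]) | $K\le3$ | $(1+o(1))\ln\Delta$ | yes |
| Zhang et al. [7], Nutov [8] | any $K$ | $O(K\log n)$ | yes |
| **LSA** | **any fixed $K$** | $\mathbf{1+\varepsilon}$ | **for fixed $\varepsilon$** |

## VI. Conclusion and Future Work

On planar and minor-free fiber networks, the minimum number of repeaters that tolerates any fixed number of failures can be approximated arbitrarily well in polynomial time. The key fact is that two robust deployments can be combined along a boundary $T$ with only $O(K^5|T|)$ additional repeaters.

The exchange size required by our proof is too large for direct use. Small exchanges can still be applied to any feasible heuristic solution, since they preserve robustness and only lower the count. Measuring their effect on real networks is a natural next step. It also remains to remove $K$ from the exponent of the running time, and to handle site costs, repeater capacities, and failures of shared fibers.
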